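# Weighted timed games with non-negative weights cannot be approximated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no algorithm approximates the value of weighted timed games with non-negative weights, within any constant factor or any constant additive error. This holds for five clocks, location weights in {0,1} and no transition weights. The previous inapproximability theorem was for games with both positive and negative weights. We also show that the finite values of non-negative games are exactly the non-negative upper semicomputable reals, and that their value problem is Π⁰₂-complete.

## 1. Introduction

### The model

A *weighted timed game* has a finite non-empty set of clocks and a finite set of locations, each owned by Min or by Max. One location is initial and some are targets. There are finitely many transitions. Each has a set of clocks to reset and a guard, which is a conjunction of constraints $x\bowtie k$ with $k\in\mathbb N$ and ${\bowtie}\in\{<,\le,=,\ge,>\}$. Each location $\ell$ and transition $e$ has an integer weight, $w(\ell)$ or $w(e)$. As in [1, 4, 5, 8], clocks are bounded: for some $M$, every guard implies that all clocks are at most $M$.

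In a configuration $(\ell,\nu)$, the owner of $\ell$ picks a delay $d\ge0$ and a transition $e$ from $\ell$ whose guard holds at $\nu+d$. The move costs $d\,w(\ell)+w(e)$. A play stops when it reaches a target, and its cost is the sum of the costs of its moves. Every other maximal play costs $+\infty$.

The value $\mathrm{Val}$ of a configuration is the infimum, over strategies of Min, of the supremum of the cost over strategies of Max. We write $\mathrm{Val}(\mathcal G)$ for the value at the initial location with all clocks zero.

A game is *non-negative* if all its weights are non-negative. We call it *plain* if it has five clocks, guard constants and location weights in $\{0,1\}$, transition weights $0$, and no reachable deadlock.

### Previous results

Non-negative games are the original model of [1, 4]. Their *value problem* asks whether $\mathrm{Val}(\mathcal G)\le c$. Following undecidability results on the existence of strategies [6, 3], Bouyer, Jaziri and Markey [5] proved this problem undecidable. It is undecidable already with two clocks [11], and decidable with one [13].

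Those reductions do not rule out approximation. The value can be computed or approximated in the following classes.

- **Divergent games**, in which plays along cycles of the region automaton have cost bounded away from zero. The value is computable, by [1, 4] for non-negative weights and by Busatto-Gaston, Monmege and Reynier [8] for arbitrary weights.
- **Almost-divergent games**, which also allow cycles of cost exactly zero. The value is approximable [5, 9].
- **Time-bounded games.** The value is approximable, by a recent theorem of Vialard and Ouaknine [15].

In the other direction, Guilmant and Ouaknine [10] proved that approximation is impossible when both positive and negative weights are allowed. To our knowledge, approximability of unrestricted non-negative games has remained open. See the table of known results in [11].

### New results

**Theorem 1.** For every integer $K\ge2$, there is an algorithm that maps a Turing machine to a plain game whose value is $1$ if the machine halts and $K$ if it does not.

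Consequently there is no constant $A\ge1$ and algorithm that always outputs a rational between $\mathrm{Val}(\mathcal G)/A-A$ and $A\cdot\mathrm{Val}(\mathcal G)+A$ on plain games of finite value. With $K>3A^2$, comparing the output with $2A$ would decide halting.

A real $\alpha$ is *upper semicomputable* if the set of rationals greater than $\alpha$ is computably enumerable (c.e.).

**Theorem 2.** For a real $\alpha\ge0$, the following are equivalent:

1. $\alpha$ is the value of a non-negative game;
2. $\alpha$ is the value of a plain game;
3. $\alpha$ is upper semicomputable.

In particular, there is a single plain game whose value is not a computable real.

**Theorem 3.** Given a non-negative game $\mathcal G$ and a rational $c$, deciding $\mathrm{Val}(\mathcal G)<c$ is $\Sigma^0_1$-complete, and deciding $\mathrm{Val}(\mathcal G)\le c$ is $\Pi^0_2$-complete. Both lower bounds hold for plain games.

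### The method

Our construction has a parallel in the analysis of signs of cycles in [8]. There, a positive and a negative cycle, repeated in suitable proportions, cancel. So in a divergent game each strongly connected component has only one sign. Positive cycles cannot help Min for long. Negative cycles that she can enforce are repeated many times, after which she switches to a strategy that reaches the target (see also [7]).

A similar pattern appears in our lower bound. A non-negative game has no negative cycles, but a potential gives an analogue of them. The clocks store a *debt* $g$, which Min may settle at a high price. The game proceeds in rounds. Each round has a non-negative cost and cancels an amount $\Delta$ of debt. At unit price $\theta$, its *reduced cost* is $\text{cost}-\theta\Delta$, which can have either sign.

There is a critical price. Above it, Min can force negative rounds, repeat them until the debt is negligible, and then leave. Below it, Max can force all rounds to be positive. The value is therefore the critical price, however small the individual rounds are.

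In a round, Min defends a proof and Max challenges one inequality in it. In the classical reductions a challenge ends the game, so a small lie receives a small penalty. Here a challenge starts a new round, and only the *relative* size of a lie matters.

Section 2 builds this game for a small proof system whose inequalities have a slack. Section 3 shows that the proof system can simulate any computation despite a constant slack in every inequality. It then places the critical slack at a prescribed number, by making positive and negative steps cancel. Section 4 proves the matching upper bound, and Section 5 deduces the theorems.

Storing reals in clocks that run modulo 1, and letting Max check Min's claims, are standard techniques [6, 3]. So are reading Horn rules as a game [14] and simulating counters with *exact* difference constraints (see, e.g., [16]).

## 2. From programs to games

### 2.1 Programs with slack

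An *atom* is a predicate symbol applied to pairwise distinct variables. A *test* is an expression $u\le v+c$, where $c\in\mathbb Z$ and each of $u,v$ is a variable or the constant $0$.

A *program* is a finite set of rules
$$A\leftarrow B_1,\dots,B_k\qquad(k\ge1).$$
The head $A$ is an atom, each $B_i$ is an atom or a test, and each rule contains **at most three variables**. Every predicate heads at least one rule. There is a distinguished nullary predicate $\mathsf{Goal}$.

Variables range over $[0,\infty)$. Fix a *slack* $t\in\mathbb R$. An instance of the test $u\le v+c$ is *$t$-true* if $u\le v+c+t$. An instance of an atom is *$t$-derivable* if it is the root of a finite derivation tree, built from rule instances, whose leaves are $t$-true tests. Derivability is preserved when $t$ increases. Put
$$\tau(P)=\inf\bigl(\{1\}\cup\{t:\mathsf{Goal}\text{ is }t\text{-derivable in }P\}\bigr).$$

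**Proposition 4.** Given a program $P$ with $\tau(P)>-\infty$, an integer $K\ge2$ and a rational $\rho>0$, one can compute a plain game of value $\rho K^{\tau(P)}$.

The rest of this section proves Proposition 4.

### 2.2 Clock gadgets

The clocks are $o,r_0,r_1,r_2,r_3$. Locations have weight $0$ unless stated otherwise.

For a set $Y$ of clocks, a *$Y$-transition* has the guard "the clocks in $Y$ equal $1$ and all others are less than $1$", and it resets $Y$. All our transitions have this form, sometimes with an extra guard or reset. So all clocks are less than $1$ after every move.

The gadget **wait**$(x)$ is one location, owned by Min. It has a $Y$-transition for each non-empty $Y$, which exits if $x\in Y$ and loops otherwise. At each step exactly one move is legal: wait until the largest clock reaches $1$. If entered at valuation $\nu$, the gadget therefore lasts $1-\nu(x)$ time units and advances every clock by this amount modulo $1$.

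A valuation is *anchored* if $o=0$ and all clocks are less than $1$. In an anchored valuation, *register* $i$ holds the length
$$p_i=1-r_i\in(0,1].$$
The *debt* is $g=p_0$. The zero valuation is anchored and has debt $1$.

The following operations start at an anchored valuation and end at an anchored valuation or at the target.

**Branching.** A player makes a finite choice in a location that he or she owns. Its outgoing transitions are $\emptyset$-transitions with the extra guard $o=0$. No time passes.

**pay$(i)$.** Run wait$(r_i)$ with location weight $1$, then wait$(o)$. This costs $p_i$. The total duration is $1$, or $2$ if $p_i=1$, so no length changes.

**keep$(i)$.** Run wait$(r_i)$, also resetting $r_0$ on exit, then wait$(o)$. This sets $g:=p_i$ and changes no other length.

**drop$(i)$**, used only when $p_i\le g$. Run wait$(r_i)$, also resetting $o$ on exit. Exits with $r_0\in Y$ lead to the target. If $p_i=g$, the game ends and we regard the debt as $0$. Otherwise the debt becomes $g-p_i$. The resulting contents of registers $1,2,3$ will not be used.

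**choose$(i)$**, for $i\in\{1,2,3\}$. The choosing player owns a location with two kinds of transitions:

- a looping $Y$-transition for each non-empty $Y$ with $r_0\notin Y$;
- an exiting $Y$-transition for every $Y$, including $\emptyset$, with the extra guard $o>0$ and the extra reset of $r_i$.

The exit is followed by wait$(o)$.

In choose$(i)$, loops occur only at elapsed times less than $g\le1$. Hence they never reset $o$, and at most three occur. The possible exit times are exactly the numbers $p\in(0,g]$. Exiting at time $p$ sets $p_i:=p$. The total duration is an integer, so the other lengths do not change.

Every operation takes finitely many moves and has no deadlock. Only pay has a cost.

### 2.3 The main loop

Write $\rho=m/n$ with $m,n$ positive integers. Let $C\in\mathbb N$ be at least every constant $c$ in the tests of $P$, and put $\lambda=mK^C$. A *round* is played as follows.

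1. Min may *quit*, in which case pay$(0)$ is run $\lambda K$ times and the game ends. Otherwise the current *claim* is $\mathsf{Goal}$.

2. A claim consists of a predicate and distinct registers among $1,2,3$ holding its arguments. This finite information is stored in the location.
   - Min picks a rule headed by that predicate.
   - The head variables inherit the registers of the claim. The other variables are assigned distinct remaining registers in a fixed way, and Min runs choose on each of these. The constant $0$ is assigned register $0$.
   - Max picks an item of the body. If it is an atom, it becomes the claim and step 2 is repeated.

3. Otherwise Max has picked a test $u\le v+c$, with $u$ in register $i$ and $v$ in register $j$. Then pay$(j)$ is run $\lambda K^{-c}$ times, followed by drop$(i)$. Unless the game has ended, a new round starts.

The repetition counts are fixed positive integers, so this describes a finite game.

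The debt is constant during a round until the final drop. We let register $i$ stand for the number $\log_K(g/p_i)$. Then register $0$ stands for $0$, and choose selects an arbitrary number in $[0,\infty)$. So in step 2 Min selects an arbitrary rule instance whose head is the current claim.

A round that ends with the test $u\le v+c$ reduces the debt by $\Delta=gK^{-u}>0$. Its cost is $\lambda K^{-c}gK^{-v}=\lambda K^{u-v-c}\Delta$. Hence, for every $t$,
$$\text{cost of the round}\le\lambda K^t\Delta\quad\Longleftrightarrow\quad\text{the test is }t\text{-true}.\tag{1}$$

**Lemma 5.** At the start of a round with debt $g$, the value is $\lambda K^{\tau(P)}g$.

*Proof. Upper bound.* Quitting at once costs $\lambda Kg$.

Suppose that $\mathsf{Goal}$ is $t$-derivable. Fix a derivation tree, and let $U\ge0$ bound all numbers assigned to variables in it. In each round Min follows this tree from its root, encoding its numbers relative to the current debt.

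Whatever Max does, the round ends at a $t$-true test. By (1) it costs at most $\lambda K^t\Delta$. It also multiplies the debt by at most $1-K^{-U}$. Min quits after $N$ rounds if the game has not ended. The amounts $\Delta$ sum to at most $g$, so the total cost is at most
$$\lambda K^tg+\lambda K(1-K^{-U})^Ng.$$
Let $N\to\infty$ and take the infimum over $t$.

*Lower bound.* Let $t<\tau(P)$. Then $t<1$ and $\mathsf{Goal}$ is not $t$-derivable.

Max maintains the invariant that the claim is not $t$-derivable. Any rule instance with such a head has a body atom that is not $t$-derivable or a test that is not $t$-true. Max picks such an item.

By (1), every completed round costs more than $\lambda K^t$ per unit of debt cancelled. Quitting costs $\lambda K>\lambda K^t$ per unit of remaining debt. A play reaches the target only when Min quits or the debt becomes $0$, so every such play costs at least $\lambda K^tg$. All other plays cost $+\infty$. Let $t$ increase to $\tau(P)$. ∎

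### 2.4 Rescaling

Let $D_1$ be the main loop, and put $\theta=\lambda K^{\tau(P)}$. Define $D_{k+1}$ by "cut and choose". Max runs choose$(1)$. Min then selects either keep$(1)$ followed by $D_1$, or drop$(1)$ followed by $D_k$.

From debt $g$, the game $D_k$ has value $\theta g/k$. For $k=1$ this is Lemma 5, and the induction step is
$$\sup_{0<p\le g}\min\Bigl(\theta p,\ \frac{\theta(g-p)}k\Bigr)=\frac{\theta g}{k+1}.$$

Take $k=nK^C$ and start at the zero valuation. The game is plain and has value $\rho K^{\tau(P)}$. This proves Proposition 4. ∎

## 3. Computing in the presence of slack

**Proposition 6.** Given an index of a c.e. set $Q$ of rationals in $[0,1)$, one can compute a program $P$ with $\tau(P)=\inf(Q\cup\{1\})$.

The usual encoding of counters fails here, because the slack accumulates at every increment. We instead encode $n$ by a tower of exponentials of height $n$. The accumulated errors are then very large, but they never confuse two heights.

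We use two abbreviations. First, $u\doteq v+c$ stands for the two tests $u\le v+c$ and $v\le u-c$, and $u\doteq c$ stands for $u\doteq0+c$. At slack $0$ this is equality. At slack $1$ it says $|u-v-c|\le1$.

Second, a four-variable rule of the form
$$R(x',y')\leftarrow R(x,y),\ \varphi(x,x'),\ \psi(y,y')$$
stands for the two three-variable rules
$$R'(x',y)\leftarrow R(x,y),\ \varphi(x,x')\qquad\text{and}\qquad R(x',y')\leftarrow R'(x',y),\ \psi(y,y').$$
The predicate $R'$ is fresh for each such rule.

### 3.1 A robust copy of the natural numbers

Take the rules
$$
\begin{aligned}
\mathsf{Lin}(x,y)&\leftarrow x\doteq2,\ y\doteq8\\
\mathsf{Lin}(x',y')&\leftarrow\mathsf{Lin}(x,y),\ x'\doteq x+2,\ y'\doteq y+8\\
\mathsf{Exp}(x,y)&\leftarrow x\doteq2,\ y\doteq4\\
\mathsf{Exp}(x',y')&\leftarrow\mathsf{Exp}(x,y),\ x'\doteq x+2,\ \mathsf{Lin}(y,y')\\
\mathsf{Zero}(x)&\leftarrow x\doteq32\\
\mathsf{Num}(x)&\leftarrow\mathsf{Zero}(x)\\
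\mathsf S_1(x,y)&\leftarrow\mathsf{Num}(x),\ \mathsf{Exp}(x,y)\\
\mathsf{Num}(y)&\leftarrow\mathsf S_1(x,y).
\end{aligned}
$$

Define numbers $s_n$ and intervals $I_n=[l_n,h_n]$ by
$$s_0=32,\quad l_0=31,\quad h_0=33,$$
$$s_{n+1}=2^{s_n},\quad l_{n+1}=2^{l_n/3},\quad h_{n+1}=2^{4h_n}.$$
By induction, $s_n\in I_n$.

The intervals are pairwise disjoint, because $l_{n+1}\ge24h_n$ for all $n$. Indeed, $l_1>2^{10}>24\cdot33$, and inductively
$$l_{n+2}=2^{l_{n+1}/3}\ge2^{8h_n}=h_{n+1}^2\ge24h_{n+1}.$$
A real in $I_n$ is said to have *level* $n$. Each real has at most one level.

A predicate $\mathsf R$ *represents* a relation $R\subseteq\mathbb N^k$ if both of the following hold.

- **(a)** For every $(n_1,\dots,n_k)\in R$, the atom $\mathsf R(s_{n_1},\dots,s_{n_k})$ is $0$-derivable.
- **(b)** If $\mathsf R(x_1,\dots,x_k)$ is $1$-derivable, then each $x_i$ has a level, and the tuple of levels lies in $R$.

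**Lemma 7.** The predicates $\mathsf{Zero}$, $\mathsf{Num}$ and $\mathsf S_1$ represent $\{0\}$, $\mathbb N$ and $\{(n,n+1):n\in\mathbb N\}$, respectively.

*Proof.* (a) At slack $0$ we derive $\mathsf{Lin}(2j,8j)$ for all $j\ge1$, and then $\mathsf{Exp}(2j,4^j)$ for all $j\ge1$. Each $s_n$ is a positive even integer, so $\mathsf{Exp}(s_n,s_{n+1})$ is derivable. Starting from $\mathsf{Zero}(s_0)$, induction gives $\mathsf{Num}(s_n)$ and $\mathsf S_1(s_n,s_{n+1})$.

(b) Work at slack $1$. By induction on derivations, $\mathsf{Lin}(x,y)$ implies that for some integer $j\ge1$,
$$j\le x\le3j\quad\text{and}\quad7j\le y\le9j.$$
Hence $2x\le y\le9x$.

A second induction shows that $\mathsf{Exp}(x,y)$ implies, for some integer $j\ge1$,
$$j\le x\le3j\quad\text{and}\quad2^j\le y\le9^j.$$
Hence $2^{x/3}\le y\le2^{4x}$. In particular, $\mathsf{Exp}(x,y)$ and $x\in I_n$ imply $y\in I_{n+1}$.

Finally, $\mathsf{Zero}(x)$ implies $x\in I_0$. A simultaneous induction on derivations gives (b) for $\mathsf{Num}$ and $\mathsf S_1$. ∎

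**Lemma 8.** Add rules for new predicates, whose bodies contain only $\mathsf{Zero}$, $\mathsf{Num}$, $\mathsf S_1$ and new predicates. Assume that every variable of such a rule occurs in its body. Then each new predicate represents the relation that these rules derive over $\mathbb N$, when $\mathsf{Zero}$, $\mathsf{Num}$ and $\mathsf S_1$ are interpreted as in Lemma 7.

*Proof.* For (a), replace each $n$ by $s_n$ in a derivation over $\mathbb N$, and apply Lemma 7 at the leaves.

For (b), use induction on a $1$-derivation. In its last rule, every variable occurs in a body atom, so its value has a level. This level is unique. Replacing values by their levels therefore gives a rule instance over $\mathbb N$. Its body atoms hold by Lemma 7 and the induction hypothesis, so its head holds too. ∎

### 3.2 Counter machines

Add the following rules, for $k=2,3$:
$$
\begin{aligned}
\mathsf{One}(y)&\leftarrow\mathsf{Zero}(x),\ \mathsf S_1(x,y)\\
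\mathsf S_k(x,y)&\leftarrow\mathsf S_{k-1}(x,z),\ \mathsf S_1(z,y)\\
\mathsf{Mul}_k(x,y)&\leftarrow\mathsf{Zero}(x),\ \mathsf{Zero}(y)\\
\mathsf{Mul}_k(x',y')&\leftarrow\mathsf{Mul}_k(x,y),\ \mathsf S_1(x,x'),\ \mathsf S_k(y,y').
\end{aligned}
$$
By Lemma 8, $\mathsf{One}$ represents $\{1\}$ and $\mathsf{Mul}_k$ represents $\{(n,kn):n\in\mathbb N\}$.

Let
$$E=\Bigl\{(a,b)\in\mathbb N^2:\ \frac b{a+b+1}\in Q\Bigr\}.$$
This set is c.e., and every rational in $[0,1)$ has the form $b/(a+b+1)$.

We use Minsky's theorem [12, Chapter 14] in the following form. From an index of a c.e. set $E\subseteq\mathbb N^2$, one can compute a two-counter machine that halts from its initial state $q_0$ with counters $(2^a3^b,0)$ if and only if $(a,b)\in E$.

Introduce a predicate $\mathsf H_q$ for each state $q$ of this machine.

- If $q$ is the halting state, add
$$\mathsf H_q(x,y)\leftarrow\mathsf{Num}(x),\ \mathsf{Num}(y).$$
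- If $q$ increments the first counter and goes to $q'$, add
$$\mathsf H_q(x,y)\leftarrow\mathsf S_1(x,z),\ \mathsf H_{q'}(z,y).$$
- If $q$ goes to $q'$ when the first counter is zero, and otherwise decrements it and goes to $q''$, add
$$\mathsf H_q(x,y)\leftarrow\mathsf{Zero}(x),\ \mathsf H_{q'}(x,y)\qquad\text{and}\qquad\mathsf H_q(x,y)\leftarrow\mathsf S_1(z,x),\ \mathsf H_{q''}(z,y).$$

Treat the second counter symmetrically. By Lemma 8, $\mathsf H_q$ represents the set of counter pairs from which the machine halts when started in $q$.

### 3.3 Placing the critical slack

Complete the program with
$$
\begin{aligned}
\mathsf W(x,y)&\leftarrow\mathsf{One}(x),\ y\le0&&\text{(W1)}\\
\mathsf W(x',y')&\leftarrow\mathsf W(x,y),\ \mathsf{Mul}_2(x,x'),\ y'\le y&&\text{(W2)}\\
\mathsf W(x',y')&\leftarrow\mathsf W(x,y),\ \mathsf{Mul}_3(x,x'),\ y'\le y-1&&\text{(W3)}\\
\mathsf{Goal}&\leftarrow\mathsf W(x,y),\ \mathsf{Zero}(z),\ \mathsf H_{q_0}(x,z).
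\end{aligned}
$$
At slack $t$, rule (W2) changes $y$ by at most $t$, and rule (W3) changes it by at most $t-1$. The first argument records how often each was used.

*Proof of Proposition 6.* Suppose that $\mathsf{Goal}$ is $t$-derivable with $t\le1$. The derivation of its premise $\mathsf W(x,y)$ uses (W1) once, (W2) some number $a$ of times, and (W3) some number $b$ of times.

All atoms in the derivation are $1$-derivable. By property (b), $x$ has level $2^a3^b$, $z$ has level $0$, and the machine halts from these counter values. So $(a,b)\in E$.

Adding the $a+b+1$ tests contributed by (W1)–(W3) gives
$$0\le y\le(a+b+1)t-b.$$
Thus $t\ge b/(a+b+1)$, which is an element of $Q$. This proves $\tau(P)\ge\inf(Q\cup\{1\})$.

Conversely, let $t\in Q$ and write $t=b/(a+b+1)$ with $(a,b)\in E$. Apply (W1) once, then (W2) $a$ times, then (W3) $b$ times.

For the first argument use the appropriate numbers $s_n$, and take $z=s_0$. The required $\mathsf{One}$, $\mathsf{Mul}_k$, $\mathsf{Zero}$ and $\mathsf H_{q_0}$ atoms are $0$-derivable by (a). They are $t$-derivable because $t\ge0$.

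For the second argument use $t,2t,\dots,(a+1)t$, and then subtract $1-t$ at each of the last $b$ steps. The final value is $(a+1)t-b(1-t)=0$. So all these values are non-negative, and all the tests are $t$-true.

Hence $\mathsf{Goal}$ is $t$-derivable, and $\tau(P)\le\inf(Q\cup\{1\})$. ∎

Propositions 4 and 6 together give the following.

**Corollary 9.** Given an index of a c.e. set $Q$ of rationals in $[0,1)$, an integer $K\ge2$ and a rational $\rho>0$, one can compute a plain game of value $\rho K^{\inf(Q\cup\{1\})}$.

## 4. Values are upper semicomputable

This section concerns arbitrary non-negative games. It is not needed for Theorem 1.

Let $V$ map configurations to $[0,\infty]$. Define $FV$ to be $0$ at targets and $+\infty$ at other configurations with no legal move. Elsewhere $FV$ is the infimum (for Min) or supremum (for Max), over legal moves, of
$$\text{cost of the move}+V(\text{successor}).$$
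Let $V_0$ be $0$ at targets and $+\infty$ elsewhere, and let $V_{n+1}=FV_n$. This *value iteration* sequence is non-increasing. Write $V_\infty$ for its limit.

We need $V_\infty=\mathrm{Val}$. Convergence results of this kind appear in [9, 13, 15], and [13] credits its argument to Bouyer. We claim no novelty for convergence itself, but give a short proof in the generality required. It uses the familiar invariance of timed automata under reparametrisations of time (see, e.g., [2]).

Given a time $T$ and reset times $a=(a_x)$ with $a_x\le T$, write $[\ell,T,a]$ for the configuration at $\ell$ in which clock $x$ has value $T-a_x$.

**Lemma 10.** Let $h$ be an increasing $L$-Lipschitz bijection of $\mathbb R$ with $h(T+1)=h(T)+1$ for all $T$. Then, for all $n$,
$$V_n[\ell,h(T),h(a)]\le L\cdot V_n[\ell,T,a].$$

*Proof.* Necessarily $L\ge1$. For every integer $k$, we have $T'-a_x\bowtie k$ if and only if $h(T')-h(a_x)\bowtie k$.

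So firing $e$ at time $T'$ from $[\ell,T,a]$ corresponds to firing $e$ at time $h(T')$ from $[\ell,h(T),h(a)]$. This is a bijection between legal moves, and the successors are again related by $h$. Since weights are non-negative,
$$w(\ell)\bigl(h(T')-h(T)\bigr)+w(e)\le L\bigl(w(\ell)(T'-T)+w(e)\bigr).$$
The claim follows by induction on $n$. ∎

**Proposition 11.** In every non-negative game, $V_\infty=\mathrm{Val}$. Moreover, the set of pairs $(\mathcal G,c)$ with $\mathcal G$ non-negative, $c$ rational and $\mathrm{Val}(\mathcal G)<c$ is c.e.

*Proof.* We first show $V_\infty\le FV_\infty$. This is clear at targets and deadlocks. At Min's configurations it holds because infima commute.

Let $(\ell,\nu)=[\ell,0,-\nu]$ be any other configuration, so that it belongs to Max. Put
$$Z=\mathbb Z\cup\bigcup_x\bigl(\mathbb Z-\nu(x)\bigr).$$
The legal delays for a transition $e$ lie in $[0,M]$. They form a finite union of points of $Z$ and components of $\mathbb R\setminus Z$. Fix $e$ and one such component $(u,v)$. For $d\in(u,v)$, let $f_n(d)$ be the cost of the move $(d,e)$ plus $V_n$ of its successor.

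Given $d,d'\in(u,v)$, define $h$ on $[u,v]$ to fix $u$ and $v$, send $d$ to $d'$, and be affine on $[u,d]$ and on $[d,v]$. Extend it by $h(T+1)=h(T)+1$, and let it be the identity outside $(u,v)+\mathbb Z$.

Then $h$ fixes $0$ and every $-\nu(x)$. So it maps the move $(d,e)$ to $(d',e)$, and the first successor to the second. Lemma 10 and the cost inequality in its proof give
$$f_n(d')\le\max\Bigl(\frac{d'-u}{d-u},\ \frac{v-d'}{v-d}\Bigr)f_n(d).\tag{2}$$

Divide $(u,v)$ into $2N$ equal parts. Given $d'$, let $d$ be the first division point met when moving from $d'$ towards the midpoint, with $d=d'$ if $d'$ is a division point. The factor in (2) is then at most $1+1/N$.

Hence there is a finite set $A_N$ of legal moves, independent of $n$, such that
$$V_{n+1}(\ell,\nu)\le\Bigl(1+\frac1N\Bigr)\max_{A_N}\bigl(\text{cost}+V_n(\text{successor})\bigr).$$
Limits commute with finite maxima. Letting $n\to\infty$ and then $N\to\infty$ gives $V_\infty\le FV_\infty$.

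Now fix a starting configuration and a real $c$ smaller than $V_\infty$ there. Since $V_\infty\le FV_\infty$, Max can maintain the invariant
$$\text{cost so far}+V_\infty(\text{current configuration})>c.$$
Indeed, every move of Min preserves it, and some move of Max does. Any resulting play that reaches a target costs more than $c$. Thus $\mathrm{Val}\ge V_\infty$.

Conversely, induction on $n$ shows that wherever $V_n<c$, Min can reach a target within $n$ moves at cost less than $c$. Thus $\mathrm{Val}\le V_\infty$.

Finally, by induction on $n$, the relation $V_n(\ell,\nu)<c$ is effectively definable in the first-order theory of $(\mathbb R,+,<,0,1)$, because infima and suprema of definable families are definable. This theory is decidable. We have $\mathrm{Val}(\mathcal G)<c$ exactly when $V_n<c$ at the initial configuration for some $n$, and this condition is c.e. ∎

## 5. Proofs of the theorems

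**Proof of Theorem 1.** Let $Q=\{0\}$ if the machine halts, and $Q=\emptyset$ otherwise. An index of $Q$ is computable from the machine. Corollary 9 with $\rho=1$ gives a plain game of value $K^0=1$ in the first case and $K$ in the second. ∎

**Proof of Theorem 2.** Statement 2 trivially implies statement 1, and statement 1 implies statement 3 by Proposition 11.

Assume statement 3. The case $\alpha=0$ is trivial. For $\alpha>0$, pick a rational $\rho$ with $\rho\le\alpha\le2\rho$, and put
$$Q=\{q\in\mathbb Q\cap[0,1):\ \rho2^q>\alpha\}.$$
This set is c.e.: enumerate the rationals $s>\alpha$ and test the decidable inequality $s<\rho2^q$. Moreover $\inf(Q\cup\{1\})=\log_2(\alpha/\rho)$. Corollary 9 with $K=2$ gives a plain game of value $\alpha$.

For a non-computable example, take $\alpha=1-\sum_{n\in H}4^{-n-1}$, where $H\subseteq\mathbb N$ is the halting set. ∎

**Proof of Theorem 3.** The strict problem is in $\Sigma^0_1$ by Proposition 11. It is $\Sigma^0_1$-hard by Theorem 1 with $K=c=2$.

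We have $\mathrm{Val}(\mathcal G)\le c$ if and only if $\mathrm{Val}(\mathcal G)<c+1/k$ for all $k\ge1$. So the non-strict problem is in $\Pi^0_2$.

For hardness, recall that deciding whether a c.e. set $X\subseteq\mathbb N$ is infinite is $\Pi^0_2$-complete. Apply Corollary 9 with $Q=\{1/(n+2):n\in X\}$, $K=2$ and $\rho=1$. The resulting value is at most $1$ if and only if $X$ is infinite. ∎

## 6. Concluding remarks

In a plain game with non-computable value, value iteration converges but has no computable rate of convergence. Each $V_n$ is computable at the initial configuration, so such a rate would make the value computable.

Our games have rounds of arbitrarily small positive cost and plays of unbounded duration. This is consistent with the approximation algorithms for almost-divergent games [5, 9] and for time-bounded games [15].

The construction uses five clocks: two for the debt and three for the variables of a rule. With negative weights, inapproximability is listed in [11] for three or more clocks. We do not settle approximability of non-negative games with two, three or four clocks.
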